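\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\tmf}{transcendental meromorphic function}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Slow escape in arbitrary tracts]{Slow escape in arbitrary tracts of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every direct tract of a {\tmf} $f$ contains an orbit in the Julia set that tends to $\infty$ as slowly as we please. This answers a question recorded by Bergweiler and Rempe. The same is true of any union of components of $\{z:|f(z)|>R\}$ that contains an escaping orbit at all. We determine the direct tracts in which the rate of escape can be prescribed from both sides, with a best possible constant. If the tract contains no large circle about~$0$, then the points that escape in it at a prescribed asymptotic rate form a set of Hausdorff dimension at least~$1$, and this is also sharp. The proofs use covering results for maps that are meromorphic only where they are not small.
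\end{abstract}

\maketitle

\section{Introduction}
Let $f:\C\to\hat\C$ be a {\tmf}, with iterates $f^n$, $n\ge0$. We write $F(f)$ for its {\it Fatou set}, where the iterates are defined and locally form a normal family, and $J(f)=\C\setminus F(f)$ for its {\it Julia set}; see~\cite{B93}. The {\it escaping set} $I(f)$ consists of the points whose orbits are defined for all time and tend to~$\infty$. It always meets $J(f)$, by results of Eremenko~\cite{E} and Dom\'inguez~\cite{Do}. Rippon and Stallard~\cite[Theorem~1]{RS} showed that escape can be arbitrarily slow: for every positive sequence $(a_n)$ tending to $\infty$ there exists $\zeta\in I(f)\cap J(f)$ such that
\begin{equation}\label{slow}
|f^n(\zeta)|\le a_n,\quad\text{for all large }n.
\end{equation}

An escaping orbit eventually lies in $\{z:|f(z)|>R\}$, for any $R>0$, but their theorem does not say which components of this set it visits. A component $D$ that contains no pole is called a {\it direct tract}, and it is {\it logarithmic} if $f:D\to\{w\in\C:|w|>R\}$ is a universal covering. Every direct tract is unbounded and contains orbits that escape very fast~\cite{BRS}. Waterman~\cite[Theorems~1.1 and~1.3]{W} found arbitrarily slow orbits in logarithmic tracts of entire functions, and in tracts with `bounded geometry with respect to harmonic measure'. The case of a general direct tract is listed as open, even for entire functions, in the survey of Bergweiler and Rempe~\cite[Section~5.4]{BR}. Our main result settles it, and also allows poles.

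\begin{theorem}\label{main1}
Let $f$ be a {\tmf}, let $R>0$, and let $U$ be a union of components of $\{z:|f(z)|>R\}$ such that
\begin{equation}\label{unb}
\limsup_{z\to\infty,\;z\in U}|f(z)|=\infty.
\end{equation}
Then, for every positive sequence $(a_n)$ tending to $\infty$, there exists $\zeta\in I(f)\cap J(f)$ that satisfies~\eqref{slow} and
\[
f^n(\zeta)\in U,\quad\text{for }n\ge0.
\]
In particular, this holds when $U$ is any direct tract of $f$.
\end{theorem}

Without~\eqref{unb}, the set $U$ contains no escaping orbit, so the hypothesis cannot be weakened. The theorem of Rippon and Stallard is the case $U=\{z:|f(z)|>R\}$. The proof also shows that every transcendental singularity of $f^{-1}$ over $\infty$, direct or indirect, is approached by arbitrarily slow orbits.

\begin{corollary}\label{cor}
Let $f$ be a {\tmf}. For $R>0$, let $U(R)$ be an unbounded component of $\{z:|f(z)|>R\}$, with $U(R')\subset U(R)$ for $R'>R$. Then, for every positive sequence $(a_n)$ tending to $\infty$, there exists $\zeta\in I(f)\cap J(f)$ that satisfies~\eqref{slow} and whose orbit eventually lies in each $U(R)$.
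\end{corollary}

We turn to two-sided estimates. We use the notation
\[
A(r,r')=\{z:r<|z|<r'\},\quad B(a,r)=\{z:|z-a|<r\},\quad \Gamma(r)=\{z:|z|=r\},
\]
with $\overline A$ and $\overline B$ for the closed annulus and disc, and $\D=B(0,1)$. For a direct tract $D$ and large $r$, put $M_D(r)=\sup\{|f(z)|:z\in D\cap\Gamma(r)\}$. A positive sequence $(a_n)$ is {\it admissible} for $D$ if $a_n\to\infty$ and $a_{n+1}=O(M_D(a_n))$. We measure the annuli contained in $D$ by
\[
d(D)=\inf\{\lambda>1: A(r,\lambda r)\not\subset D\text{ for all large }r\}\in[1,\infty].
\]

For functions with finitely many poles, Rippon and Stallard~\cite[Theorem~2]{RS} obtained orbits with $a_n\le|f^n(\zeta)|\le Ca_n$ under a condition on the minimum modulus, again with no control of the tracts visited. For entire functions their condition is also necessary; see~\cite{RS2} and~\cite[Theorem~5.16]{BR}. In a logarithmic tract of an entire function, Waterman~\cite[Theorem~1.2]{W} obtained $|f^n(\zeta)|/a_n\to1$. For general direct tracts we have the following.

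\begin{theorem}\label{main2}
Let $D$ be a direct tract of a {\tmf} $f$.
\begin{itemize}
\item[(a)] If $d(D)<\infty$ and $(a_n)$ is admissible for $D$, then there exists $\zeta\in J(f)$ such that $f^n(\zeta)\in D$ and $|f^n(\zeta)|\ge a_n$, for $n\ge0$, and
\[
\limsup_{n\to\infty}\frac{|f^n(\zeta)|}{a_n}\le d(D)^2.
\]
\item[(b)] If $0<\alpha\le\beta$ and some point $\zeta$ satisfies $\alpha n\le|f^n(\zeta)|\le\beta n$ for all large $n$, then $d(D)\le\beta/\alpha$.
\end{itemize}
\end{theorem}

Thus every admissible sequence can be followed in $D$ up to a bounded factor if and only if $d(D)<\infty$, and asymptotically if and only if $d(D)=1$. The constant $d(D)^2$ is best possible for every value of $d(D)$; see Example~\ref{ex1}.

Our last theorem concerns the size of the set of such points, for tracts $D$ such that
\begin{equation}\label{circles}
\Gamma(r)\not\subset D,\quad\text{for all large }r.
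\end{equation}
This holds whenever $\C\setminus D$ has an unbounded component. For example, it holds if $D$ is simply connected, or if $f$ has another direct tract disjoint from~$D$.

\begin{theorem}\label{main3}
Let $f$ be a {\tmf} and let $(D_n)$ be a sequence drawn from a finite collection of direct tracts of $f$, each satisfying~\eqref{circles}. Let $(a_n)$ be a positive sequence such that $a_n\to\infty$ and $a_{n+1}=O(M_{D_n}(a_n))$. Then
\[
\{\zeta\in J(f): f^n(\zeta)\in D_n\text{ for }n\ge0,\ \ |f^n(\zeta)|/a_n\to1\}
\]
has Hausdorff dimension at least $1$.
\end{theorem}

{\it Remarks}\quad 1.\; For $f(z)=e^z$ and $a_n=2^n$ the dimension is exactly~$1$, by a result of Sixsmith~\cite[Theorem~1.1]{S}. If~\eqref{circles} is weakened to $d(D)=1$, then the dimension can be~$0$; see Example~\ref{ex2}.

2.\; Bergweiler and Peter~\cite[Theorem~1]{BP} showed that, if $f$ is entire with a bounded set of singular values, then the escaping points that satisfy~\eqref{slow} form a set of dimension at least~$1$. By Theorem~\ref{main3}, this is true of every {\tef} with bounded minimum modulus. Their result includes a finer statement about Hausdorff measures, which we do not extend.

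To slow an orbit down we use the `holding-up' technique of~\cite{RS}. The difficulty is to find covering results that are valid in an arbitrary tract. We cut $f$ off outside the tract and show, in Section~2, that Montel's theorem survives this operation. (Normal families were used to obtain covering results for slow escape by Nicks~\cite{N}, in a different setting.) Also, instead of requiring each set in a sequence to cover the next, we require only that large sets have large preimages; compare the use of capacity in~\cite{BN}. We prove Theorem~\ref{main1} in Sections~3 and~4, and Theorems~\ref{main2} and~\ref{main3} in Sections~5 and~6. Section~7 contains the examples.

\section{Preliminary results}
Let $\tau>0$. We call a continuous map $g$ from a plane domain to $\hat\C$ {\it $\tau$-meromorphic} if it is meromorphic in the open set where $|g|>\tau$, and {\it $\tau$-analytic} if it also omits~$\infty$. In the latter case, $\log\max\{|g|,\tau\}$ is subharmonic. Suppose that $g$ is $\tau$-meromorphic in $\C$, that $G$ is a bounded open set, and that $\Omega\subset\{w\in\hat\C:|w|>\tau\}$ is a domain. Then
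\begin{equation}\label{proper}
g(G)\cap\Omega\ne\emptyset\ \text{ and }\ g(\partial G)\cap\Omega=\emptyset\quad\Longrightarrow\quad g(G)\supset\Omega,
\end{equation}
because $g:G\cap g^{-1}(\Omega)\to\Omega$ is then a proper meromorphic map.

If $U$ is a union of components of $\{z:|f(z)|>R\}$, then we put
\[
f_U(z)=\begin{cases}\min\{|f(z)|/R-1,\,1\}\,f(z),&\text{for }z\in U,\\ 0,&\text{for }z\notin U.\end{cases}
\]
Since $|f|=R$ on $\partial U$, this map is continuous. If $|f_U(z)|\ge2R$, then $z\in U$ and $f_U(z)=f(z)$, so $f_U$ is $2R$-meromorphic in $\C$. Its zero set is $\C\setminus U$, which is unbounded since $f$ is transcendental.

All our orbits are obtained from the following variant of~\cite[Lemma~1]{RS}.

\begin{lemma}\label{pull}
For $n\ge0$, let $U_n$ be a union of components of $\{z:|f(z)|>R_n\}$ and let $E_n\subset\C$ be compact, with $E_{n+1}\subset\{z:|z|\ge2R_n\}$. Suppose that some of the non-empty compact subsets of each $E_n$ are designated as \emph{large}, in such a way that
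\begin{itemize}
\item[(1)] if $K$ is large in $E_{n+1}$, then $E_n\cap f_{U_n}^{-1}(K)$ is large in $E_n$;
\item[(2)] $E_n\cap J(f)$ is large in $E_n$, for infinitely many $n$.
\end{itemize}
Then
\[
X=\{\zeta\in J(f):f^n(\zeta)\in E_n\cap U_n\text{ for }n\ge0\}
\]
is the intersection of a decreasing sequence of compact sets, each of which contains a large subset of $E_0$. In particular, $X\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $X_m$ be the set of $z\in E_0\cap J(f)$ such that $f_{U_{n-1}}\circ\cdots\circ f_{U_0}(z)\in E_n$, for $1\le n\le m$. These sets are compact and decrease to $X$. Take $n\ge m$ as in~(2), and pull $E_n\cap J(f)$ back $n$ times using~(1). The result is a large subset of $E_0$, and it lies in $X_m$ since $J(f)$ is backward invariant.
\end{proof}

If all non-empty compact subsets are large, then~(1) just says that $f_{U_n}(E_n)\supset E_{n+1}$.

Next we show that $\tau$-meromorphic maps behave like meromorphic functions when $\tau$ is small.

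\begin{lemma}\label{schwarz}
Let $0<a\le1$ and let $\tau>0$ be sufficiently small, depending only on $a$. If $g$ is $\tau$-analytic in $\D$, $|g|\le1$ and $|g(0)|\ge a$, then $|g|>\tau$ in $B(0,a/4)$.
\end{lemma}
\begin{proof}
The subharmonic function $u=\log\max\{|g|,\tau\}$ satisfies $u\le0$ and $u(0)\ge\log a$. Suppose that $\{z:|g(z)|\le\tau\}$ meets $\Gamma(t)$ for every $t\in[a/4,a/2]$. By Beurling's projection theorem~\cite[Section~III.9]{GM} and the two constants theorem, $u(0)\le\omega\log\tau$, where $\omega>0$ depends only on $a$. This is impossible for small $\tau$.

Hence $|g|>\tau$ on some such circle $\Gamma(t)$. By Green's formula, the Riesz mass of $u$ in $B(0,t)$ equals the winding number of $g(\Gamma(t))$ about~$0$, so it is an integer. If it were at least $1$, then Jensen's formula would give $u(0)\le\log t<\log a$. Thus $u$ is harmonic in $B(0,t)$, and $u>\log\tau$ there by the minimum principle.
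\end{proof}

In the next lemma, convergence is with respect to the chordal metric, normalised so that $\hat\C$ has diameter~$2$. The proof of part~(b) adapts Zalcman's rescaling argument~\cite{Z}.

\begin{lemma}\label{montel}
Let $g_k$ be $\tau_k$-meromorphic in a domain $\Omega$, where $\tau_k\to0$.
\begin{itemize}
\item[(a)] If $g_k\to g$ locally uniformly, then $g$ is meromorphic or $g\equiv\infty$. If also $g$ is non-constant, $g_k$ omits $w_k$ and $w_k\to w\in\hat\C$, then $g$ omits~$w$.
\item[(b)] Suppose that the $g_k$ are uniformly bounded, or that each $g_k$ omits three values and these tend to three distinct limits in $\hat\C$. Then a subsequence of $(g_k)$ converges locally uniformly.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The map $g$ is continuous, and is holomorphic as a map into $\hat\C$ away from its zeros. By Rad\'o's theorem, a continuous function that is analytic off its zero set is analytic, and the first statement follows. Now suppose that $g$ is non-constant and $g(z_0)=w$. After a rotation of the sphere, we may assume that $w=0$. The image under $g$ of a small circle about $z_0$ has positive winding number about $0$. So does its image under $g_k-w_k$, for large $k$. Since $g_k-w_k$ is continuous and finite on the enclosed disc, it has a zero there.

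(b) First suppose that $|g_k|\le1$. Let $0<a<1$, let $B(z,t)\subset\Omega$, and let $k$ be large, depending only on $a$. If $|g_k(z)|\ge a$, then $g_k$ is analytic in $B(z,at/4)$ by Lemma~\ref{schwarz}, so $|g_k(z')-g_k(z)|\le8|z'-z|/(at)$ there. If $|g_k(z)|$ and $|g_k(z')|$ are both less than $a$, then $|g_k(z')-g_k(z)|<2a$. Hence $(g_k)$ is equicontinuous on compact sets, and the Arzel\`a--Ascoli theorem applies.

A convergent subsequence also exists if each $g_k(\Omega)$ has chordal diameter at most $1$. For then, along a subsequence, either the $g_k$ are uniformly bounded or the $1/g_k$ are analytic and uniformly bounded.

Now suppose that three values are omitted. Let $\overline B(z_0,2t)\subset\Omega$ and, for $z\in\overline B(z_0,t)$, put
\[
\ell_k(z)=\sup\{\ell\le t: g_k(B(z,\ell))\text{ has chordal diameter at most }1\}.
\]
This function is positive and $1$-Lipschitz. By the previous paragraph and a diagonal argument, it is enough to show that $\inf_k\ell_k(z_0)>0$. Otherwise, along a subsequence,
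\[
N_k=\max_{|z-z_0|\le t}\frac{t-|z-z_0|}{\ell_k(z)}\to\infty.
\]
Let the maximum be attained at $z_k$, and put $h_k(z)=g_k(z_k+\ell_k(z_k)z)$. For $|z|\le N_k/2$ we have $\ell_k(z_k+\ell_k(z_k)z)\ge\ell_k(z_k)/2$, so $h_k(B(z,1/2))$ has chordal diameter at most~$1$. Hence a subsequence of $(h_k)$ converges locally uniformly in $\C$. For large $k$ we have $\ell_k(z_k)<t$, so $h_k(\overline\D)$ has chordal diameter~$1$, and the limit is non-constant. By part~(a) it is meromorphic and omits three values, contrary to Picard's theorem.
\end{proof}

Our first application is a weak form of a classical theorem of Beurling and Kunugui on cluster sets; see~\cite[Chapter~II]{No}. We include the short proof.

\begin{lemma}\label{picard}
Let $U$ be as in Theorem~\ref{main1}. There exists $R_U>2R$ such that, for every compact set $K\subset\{w\in\C:|w|\ge R_U\}$ and every $T>0$, there is a compact set $V\subset U\cap\{z:|z|>T\}$ with $f(V)=K$.
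\end{lemma}
\begin{proof}
Since $f$ is an open map and $K$ is compact, it is enough to show that $f_U$ takes every sufficiently large finite value infinitely often. If not, then there are values $w_k$, each taken finitely often, with $w_{k+1}/w_k\to\infty$. The map $g_k=f_U/w_k$ omits $w_{k-1}/w_k$, $1$ and $w_{k+1}/w_k$ outside some disc $B(0,t_k)$. By~\eqref{unb}, there are zeros $z_k,z_k'$ of $f_U$, with $2t_k<|z_k|<|z_k'|$, such that $|g_k|>1$ at some point of $G_k=A(|z_k|,|z_k'|)$.

By Lemma~\ref{montel}(b), we may assume that $g_k(z_kz)$ and $g_k(z_k'z)$ converge locally uniformly in $A(1/2,2)$. The limits vanish at $1$ and $w_{k-1}/w_k\to0$, so they vanish identically, by Lemma~\ref{montel}(a). Thus $|g_k|<1/2$ on $\partial G_k$, for large~$k$. By~\eqref{proper}, $g_k$ takes the value $1$ in $G_k$, a contradiction.
\end{proof}

Now let $D$ be a direct tract. For large $r$, $M_D(r)$ is the maximum of $|f_D|$ on $\overline B(0,r)$. Also, $\log M_D(r)$ is a convex function of $\log r$, and
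\begin{equation}\label{growth}
\frac{\log M_D(r)}{\log r}\to\infty\quad\text{as }r\to\infty;
\end{equation}
see~\cite[Theorem~2.1]{BRS}. Hence $D$ satisfies~\eqref{unb}, $M_D$ is eventually continuous and strictly increasing, and
\begin{equation}\label{ratio}
\frac{M_D(tr)}{M_D(r)}\to\infty\quad\text{as }r\to\infty,\quad\text{for each }t>1.
\end{equation}

We say that $w_1,w_2\in\C$ form an {\it $(L,\rho)$-pair} if $|w_1|,|w_2|\le L\rho$ and $|w_1-w_2|\ge\rho/L$. Since $J(f)$ is unbounded, for each $L\ge2$,
\begin{equation}\label{Jpair}
J(f)\setminus B(0,2R)\text{ contains an $(L,\rho)$-pair, for some arbitrarily large }\rho.
\end{equation}
The following covering result replaces the annulus covering lemmas of~\cite{RS}.

\begin{lemma}\label{cover}
Let $D$ be a direct tract, $L>1$, $\lambda>1$ and $0<\eta\le1/10$. There exists $r_0$ such that the following hold whenever $r\ge r_0$, $r_0\le\rho\le LM_D(r)$ and $w_1,w_2$ form an $(L,\rho)$-pair.
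\begin{itemize}
\item[(a)] If $\Gamma(r)\not\subset D$, then $f_D$ takes the value $w_1$ or $w_2$ in $A(r/\lambda,\lambda r)$.
\item[(b)] If $\lambda\ge2$, $a\in\C$, and $f_D$ omits $w_1$ and $w_2$ in $A(r/(2\lambda),2\lambda r)\setminus\overline B(a,\eta r)$, then
\[
|f_D(z)|>L\rho,\quad\text{for }z\in\overline A(r/\lambda,\lambda r)\setminus B(a,2\eta r).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that one of the statements fails for sequences $r_k\to\infty$ and $\rho_k\to\infty$, and put $g_k(z)=f_D(r_kz)/\rho_k$. This map is $(2R/\rho_k)$-analytic. In case~(a), let $\Omega=A(1/\lambda,\lambda)$. In case~(b), we may assume that the centres of the discs, divided by $r_k$, tend to some $b\in\hat\C$, and we let
\[
\Omega=A(1/(2\lambda),2\lambda)\setminus\overline B(b,3\eta/2),
\]
where nothing is removed if $b=\infty$. In both cases $\Omega$ is a domain that contains a circle $\Gamma(t)$ with $t>1$; in case~(b), one of $t=2$ and $t=3$ will do.

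Along a subsequence, $g_k$ omits in $\Omega$ both $\infty$ and two values with distinct finite limits, and $|g_k|\le L$ at some point of a fixed compact subset of $\Omega$. By Lemma~\ref{montel}, a further subsequence converges locally uniformly to an analytic function in $\Omega$. But, by~\eqref{ratio},
\[
\max_{\Gamma(t)}|g_k|\ge\frac{M_D(tr_k)}{LM_D(r_k)}\to\infty,
\]
a contradiction.
\end{proof}

\section{Sets with finitely many poles}
Here we prove Theorem~\ref{main1} when $U$ contains finitely many poles. Surround these poles by small closed discs in $U$, and take $R'>R$ greater than the maximum of $|f|$ on their boundaries. By~\eqref{unb}, some point of $U$ outside the discs satisfies $|f|>R'$. The component of $\{z:|f(z)|>R'\}$ containing this point is a direct tract in $U$. We may therefore assume that $U=D$ is a direct tract.

Put $A_r=\overline A(r/8,8r)$. We define {\it holding radii}, and {\it large} subsets of $A_r$, in one of two ways.

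{\it Case 1}\quad There are arbitrarily large $r$ such that
\begin{equation}\label{rich}
\diam\bigl(A(r/4,4r)\setminus D\bigr)>r/10.
\end{equation}
The holding radii are those that satisfy~\eqref{rich}, and a compact subset of $A_r$ is large if its diameter is at least $r/50$.

{\it Case 2}\quad The inequality~\eqref{rich} fails for all large $r$. The holding radii are those for which $\Gamma(r)\not\subset D$, and all non-empty compact subsets of $A_r$ are large.

In both cases there are arbitrarily large holding radii.

\begin{lemma}\label{step}
There exists $r_1=r_1(D)$ with the following properties.
\begin{itemize}
\item[(a)] Let $r,\rho\ge r_1$. Suppose that either $\rho=M_D(r)$, or $r$ is a holding radius and $\rho\le M_D(r)$. If $K$ is large in $A_\rho$, then $A_r\cap f_D^{-1}(K)$ is large in $A_r$.
\item[(b)] If $r\ge r_1$ is a holding radius, then $A_r\cap J(f)$ is large in $A_r$.
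\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ and $\rho$ be sufficiently large and related as in~(a).

In Case~1, let $K$ be any compact set that contains a $(50,\rho)$-pair. If $A_r\cap f_D^{-1}(K)$ is not large, then it lies in some disc $\overline B(a,r/50)$. By Lemma~\ref{cover}(b), with $L=50$, $\lambda=4$ and $\eta=1/50$, the set
\[
\{z\in\overline A(r/4,4r):|f_D(z)|\le\rho\}
\]
lies in $B(a,r/25)$, so its diameter is less than $r/10$. This is impossible, because the set contains $A(r/4,4r)\setminus D$, and it contains $\Gamma(r)$ if $\rho=M_D(r)$. This proves~(a). For~(b), let $K$ be a fixed pair given by~\eqref{Jpair}.

In Case~2, we must show that $f_D(A_r)\supset A_\rho$. Suppose that $w\in A_\rho$ is omitted in $A_r$. The values $0$ and $w$ form a $(16,\rho)$-pair, and the zeros of $f_D$ in $A(r/4,4r)$ lie in some disc $\overline B(a,r/10)$. Put $B=B(a,r/5)$. By Lemma~\ref{cover}(b), with $L=16$, $\lambda=2$ and $\eta=1/10$, we have $|f_D|>16\rho$ on $\overline A(r/2,2r)\setminus B$. Now $|f_D|\le\rho$ at some point of $\Gamma(r)$, and this point must lie in $B$. Hence $\overline B\subset\overline A(r/2,2r)$ and $|f_D|>16\rho$ on $\partial B$. By~\eqref{proper},
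\[
f_D(B)\supset A(\rho/16,16\rho)\ni w,
\]
a contradiction. This proves~(a). For~(b), apply this conclusion with $\rho=|w|$, where $w\in J(f)$ is a fixed point of the plane with sufficiently large modulus.
\end{proof}

Write $M=M_D$. We may assume that $r_1\ge16R$ and that, on $[r_1,\infty)$, $M$ is continuous and strictly increasing with $M(r)\ge2r$. Choose holding radii $r_1\le s_1<s_2<\cdots$ tending to $\infty$. For each $j$, the intervals $(M^m(s_j),M^{m+1}(s_j)]$, $m\ge0$, cover $(s_j,\infty)$. So there exist $m_j\ge0$ and $t_j\in(s_j,M(s_j)]$ such that $M^{m_j}(t_j)=s_{j+1}$. Form a sequence $(\rho_n)_{n\ge0}$ by writing down in turn, for $j=1,2,\ldots$, the blocks
\[
s_j,\ s_j,\ \ldots,\ s_j,\ t_j,\ M(t_j),\ \ldots,\ M^{m_j}(t_j).
\]
We repeat $s_j$ so often that the index $n_j$ of the term $t_j$ satisfies
\[
a_n\ge8s_{j+1},\quad\text{for }n\ge n_j.
\]

By Lemma~\ref{step}, we can apply Lemma~\ref{pull} with $E_n=A_{\rho_n}$ and $U_n=D$. This gives $\zeta\in J(f)$ such that $f^n(\zeta)\in A_{\rho_n}\cap D$, for $n\ge0$. Since $\rho_n\to\infty$, we have $\zeta\in I(f)$. Finally,
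\[
|f^n(\zeta)|\le8\rho_n\le8s_{j+1}\le a_n,\quad\text{for }n_j\le n<n_{j+1},
\]
which proves~\eqref{slow}.

\section{Sets with infinitely many poles}
Now suppose that $U$ contains infinitely many poles. We follow the scheme of~\cite[Section~4]{RS}, with Lemma~\ref{picard} in place of the five islands theorem.

We choose poles $p_j\in U$ and discs $\Delta_j=\overline B(p_j,1)\subset\{z:|z|\ge R_U\}$ inductively. Given $\Delta_j$, there exists $T_j>|p_j|+1$ such that $f_U(\Delta_j)\supset\{w:|w|>T_j\}$. Choose $\Delta_{j+1}$ in the latter set and, by Lemma~\ref{picard}, a compact set $V_j\subset U\cap\{z:|z|>T_j\}$ with $f(V_j)=\Delta_j$. Then
\[
f_U(\Delta_j)\supset V_j\cup\Delta_{j+1}\quad\text{and}\quad f_U(V_j)\supset\Delta_j.
\]
Form the sequence $(E_n)$ from the successive blocks
\[
\Delta_j,\ V_j,\ \Delta_j,\ V_j,\ \ldots,\ \Delta_j.
\]
We make the $j$th block so long that $\Delta_{j+1}\cup V_{j+1}\subset B(0,a_n)$ for all indices $n$ after its end. Since $p_j\in J(f)$, Lemma~\ref{pull} applies, with all non-empty compact sets large. The resulting point lies in $I(f)\cap J(f)$, has its orbit in $U$ and satisfies~\eqref{slow}. The proof of Theorem~\ref{main1} is now complete.

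\begin{proof}[Proof of Corollary~\ref{cor}]
Each $U(R)$ satisfies~\eqref{unb}. If each contains infinitely many poles, then we use the construction above with $U=U(j)$ in the $j$th block.

Otherwise, by the argument at the start of Section~3, there exists $R_0$ such that $U(R)$ is a direct tract for $R\ge R_0$. If $U(R)=\{z\in U(R_0):|f(z)|>R\}$ for all $R>R_0$, then it is enough to apply Theorem~\ref{main1} to $U(R_0)$. If not, then for some $R_1>R_0$ the set $U(R_0)$ contains a component of $\{z:|f(z)|>R_1\}$ other than $U(R_1)$. This component is a direct tract, so it is unbounded, and it is disjoint from all the tracts $U(R_1+j)$, $j\ge1$. These tracts are therefore all in Case~1 of Section~3, where the meaning of `large' does not depend on the tract. So we can use the construction in that section with $D=U(R_1+j)$ in the $j$th block, taking $s_j$ to be a sufficiently large holding radius for this tract.
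\end{proof}

\section{Proof of Theorem~\ref{main2}}
To prove part~(a), put $d=d(D)$. Fix an integer $m\ge1$ and let $\lambda=1+1/m$. For large $n$ there are radii
\[
r'\in(\lambda a_n,\lambda^2da_n)\quad\text{and}\quad r''\in(\lambda^3r',\lambda^4dr')
\]
such that neither $\Gamma(r')$ nor $\Gamma(r'')$ is contained in $D$. The annuli
\[
E'_{n,m}=\overline A(r'/\lambda,\lambda r')\quad\text{and}\quad E''_{n,m}=\overline A(r''/\lambda,\lambda r'')
\]
lie in $\overline A(a_n,\lambda^7d^2a_n)$, and the distance between them is at least $a_n/m$.

Take $L\ge\max\{2^7d^2,m+1\}$ such that $a_{n+1}\le LM_D(a_n)$ for large $n$. For $l\in\{m,m+1\}$, any point of $E'_{n+1,l}$ and any point of $E''_{n+1,l}$ form an $(L,a_{n+1})$-pair. By Lemma~\ref{cover}(a) and~\eqref{Jpair}, there exists $N_m$ such that, if $n\ge N_m$ and $E$ is either $E'_{n,m}$ or $E''_{n,m}$, then
\begin{itemize}
\item $f_D(E)$ contains $E'_{n+1,l}$ or $E''_{n+1,l}$, for each $l\in\{m,m+1\}$;
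\item $E$ meets $J(f)$.
\end{itemize}

We may assume that $(N_m)$ is strictly increasing and that $a_n\ge R_D$ for $n\ge N=N_1$, where $R_D$ is given by Lemma~\ref{picard}. Put $m(n)=m$ for $N_m\le n<N_{m+1}$. Then we can choose $E_n\in\{E'_{n,m(n)},E''_{n,m(n)}\}$ inductively so that $f_D(E_n)\supset E_{n+1}$, for $n\ge N$. Lemma~\ref{pull} gives $\zeta_N\in J(f)$ such that $f^{n-N}(\zeta_N)\in E_n\cap D$, for $n\ge N$. Applying Lemma~\ref{picard} $N$ times, we obtain $\zeta$ such that $f^N(\zeta)=\zeta_N$, with $f^n(\zeta)\in D$ and $|f^n(\zeta)|\ge\max\{a_n,R_D\}$ for $n<N$. Since $m(n)\to\infty$, this point has the required properties.

To prove part~(b), suppose that $\beta/\alpha<d(D)$. Then there exist $\lambda>\beta/\alpha$ and $r_k\to\infty$ such that $A(r_k,\lambda r_k)\subset D$. Choose $c$ with $1<c\alpha\le c\beta<\lambda$, let $n_k$ be the integer part of $cr_k$, and put $z_k=f^{n_k}(\zeta)$. For large $k$, the points $z_k/r_k$ lie in a fixed compact subset of $A(1,\lambda)$. Since $\log|f/R|$ is positive and harmonic in $D$, Harnack's inequality gives
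\[
\log|f(z_k)/R|\ge c'\log\bigl(M_D(|z_k|)/R\bigr),
\]
where $c'>0$ is independent of $k$. By~\eqref{growth}, this contradicts $|f(z_k)|\le\beta(n_k+1)$. \qed

\section{Proof of Theorem~\ref{main3}}
Fix $s\in(0,1)$. We now measure largeness by the Hausdorff content
\[
H^s(E)=\inf\Bigl\{\sum_i(\diam Y_i)^s:E\subset\bigcup_iY_i\Bigr\}.
\]
We use two standard results. The first is Frostman's lemma~\cite[Theorem~8.8]{Mat}: a compact set $K$ with $H^s(K)\ge\eps$ carries a probability measure $\mu$ such that $\mu(B(w,t))\le Ct^s$ for all $w$ and $t$, where $C$ depends only on $s$ and $\eps$. The second is Makarov's estimate~\cite{Mak}; see~\cite[Theorem~8.9]{P}. Applied to the Bloch function $\log\phi'$, it shows that if $\phi$ is univalent in $\D$, then
\begin{equation}\label{makarov}
\int_0^{2\pi}\left|\log\left|\frac{\phi'(te^{i\theta})}{\phi'(0)}\right|\right|^4d\theta\le C_0\left(\log\frac1{1-t^2}\right)^2,\quad\text{for }0<t<1,
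\end{equation}
where $C_0$ is an absolute constant.

We begin with a local estimate. The last two steps of its proof adapt the usual proof of Makarov's lower bound for the dimension of harmonic measure; see~\cite[Chapter~10]{P}.

\begin{lemma}\label{local}
Let $\eps>0$. There are positive constants $\tau$, $c_0$ and $\Lambda$, depending only on $s$ and $\eps$, with the following property. Suppose that $g$ is $\tau$-analytic in $\C$, that $|g(z_0)|\le1/2$, and that
\[
\delta=\dist(z_0,\{z:|g(z)|\ge1\})<\infty.
\]
If $K\subset\overline A(1/4,1/2)$ is compact and $H^s(K)\ge\eps$, then
\[
H^s\bigl(g^{-1}(K)\cap\overline B(z_0,\Lambda\delta)\bigr)\ge c_0\delta^s.
\]
\end{lemma}
\begin{proof}
We write $c$ and $C$, with or without subscripts, for positive constants that depend only on $s$ and $\eps$. We may assume that $z_0=0$ and $\delta=1$.

The component $W$ of $\{z:|g(z)|<1\}$ that contains $0$ is simply connected, by the maximum principle. Let $\phi:\D\to W$ be conformal with $\phi(0)=0$, so that $1\le|\phi'(0)|\le4$. The map $h=g\circ\phi:\D\to\D$ is $\tau$-analytic. Since $\phi$ has finite radial limits almost everywhere, and these lie in $\partial W$, we have $|h|\to1$ along almost every radius.

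Let $\mu$ be the measure on $K$ given by Frostman's lemma, and put
\[
G(w,a)=\log\left|\frac{1-\bar aw}{w-a}\right|\quad\text{and}\quad p(w)=\int G(w,a)\,d\mu(a).
\]
The growth bound on $\mu$ gives, in the usual way,
\begin{equation}\label{holder}
0\le p(w)\le C_1\quad\text{and}\quad|p(w)-p(w')|\le C_1|w-w'|^s,\quad\text{for }w,w'\in\overline\D.
\end{equation}
Also, $p=0$ on $\partial\D$ and $p\ge\log(5/4)>1/5$ on $\overline B(0,1/2)$. Where $|h|>\tau$, the function $p\circ h$ is superharmonic, and its Riesz measure $\nu=-\frac1{2\pi}\Delta(p\circ h)$ is carried by $h^{-1}(K)$. We regard $\nu$ as a measure on $\D$, and put $d\sigma(\xi)=(1-|\xi|)\,d\nu(\xi)$.

For a half-open dyadic arc $\alpha\subset\partial\D$ of generation $k\ge0$, and so of length $2\pi2^{-k}$, put
\[
S(\alpha)=\{te^{i\theta}:e^{i\theta}\in\alpha,\ 1-2^{-k}\le t<1\},\quad T(\alpha)=S(\alpha)\cap B(0,1-2^{-k-1}).
\]
Let $\xi_\alpha$ be $1-2^{-k}$ times the midpoint of $\alpha$. The sets $T(\alpha)$ partition $\D$.

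{\it Step 1: upper bounds.}\quad We show that, for $\alpha$ of generation $k$,
\begin{equation}\label{carleson}
\sigma(S(\alpha))\le C2^{-k}
\end{equation}
and
\begin{equation}\label{frostman}
\nu(X)\le C(2^k\diam X)^s,\quad\text{for Borel sets }X\subset T(\alpha).
\end{equation}

Put $C_2=C_1+2$ and require that $\tau<e^{-C_2}$. The function $\chi(w)=\min\{p(w)-\log|w|,C_2\}$ is positive and superharmonic in $\D$. It is constant for $|w|\le e^{-C_2}$, and differs from $p$ by a harmonic function near $K$. So $\chi\circ h$ is superharmonic in the whole of $\D$, takes values in $[0,C_2]$, and has Riesz measure at least $\nu$. By the Riesz decomposition theorem,
\[
\int G(\xi_\alpha,\xi)\,d\nu(\xi)\le C_2.
\]
Since $G(\xi_\alpha,\xi)\ge c2^k(1-|\xi|)$ for $\xi\in S(\alpha)$, we obtain~\eqref{carleson}.

Next let $\xi\in h^{-1}(K)$. If $\tau$ is small, then Lemma~\ref{schwarz}, with $a=1/4$, shows that $|h|>\tau$ in $B(\xi,(1-|\xi|)/16)$. Thus $h$ is analytic there, and $|h'|\le C/(1-|\xi|)$ in the concentric disc of half the radius. For $t\le(1-|\xi|)/64$, Jensen's formula bounds $\nu(\overline B(\xi,t))\log2$ by the oscillation of $p\circ h$ on $\overline B(\xi,2t)$. By~\eqref{holder}, this is at most $C(t/(1-|\xi|))^s$. This proves~\eqref{frostman} when $\diam X\le2^{-k-7}$. For larger $X$ it holds because $\nu(T(\alpha))\le C$, by~\eqref{carleson}.

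{\it Step 2: a lower bound.}\quad We show that
\begin{equation}\label{mass}
\sigma(\D)\ge c_1.
\end{equation}
To do this, we modify $p$ so that it is constant near $0$. Put $\kappa=2C_1(6\tau)^s$,
\[
q(w)=p(w)+\kappa\log|w|\quad\text{and}\quad q_0=p(0)+C_1(2\tau)^s+\kappa\log(2\tau).
\]
By~\eqref{holder}, we have $q\le q_0$ on $\overline B(0,2\tau)$ and $q>q_0$ on $\Gamma(6\tau)$. Let $\psi=\max\{q,q_0\}$ in $B(0,6\tau)$, and let $\psi=q$ in the rest of $\overline\D$. Then $\psi$ is continuous, constant in $B(0,2\tau)$, subharmonic in $\D\setminus K$ and zero on $\partial\D$. Also $|\psi-p|\le C\tau^s\log(1/\tau)$, so $\psi\ge1/5$ on $\overline B(0,1/2)$ if $\tau$ is small.

It follows that $\Delta(\psi\circ h)\ge-2\pi\nu$ in $\D$. So, by Jensen's formula,
\[
\frac15\le\psi(h(0))\le\frac1{2\pi}\int_0^{2\pi}\psi(h(te^{i\theta}))\,d\theta+\int_\D\log\frac1{|\xi|}\,d\nu(\xi),\quad\text{for }0<t<1.
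\]
The first integral tends to $0$ as $t\to1$, by dominated convergence. By~\eqref{frostman} with $k=0$, some disc $B(0,c)$ contributes at most $1/10$ to the second. Outside this disc, $\log(1/|\xi|)\le(1-|\xi|)/c$, and~\eqref{mass} follows.

{\it Step 3: removing the places where $\phi$ distorts too much.}\quad By Koebe's distortion theorem, $\phi/\phi'(\xi_\alpha)$ is bi-Lipschitz on $\overline{T(\alpha)}$, with an absolute constant. Put $\beta=(1-s)/6$ and let $N$ be large. Call an arc $\alpha$ of generation $k$ {\it good} if
\[
N^{-1}2^{-\beta k}\le|\phi'(\xi_\alpha)|\le N2^{\beta k},
\]
and {\it bad} otherwise. The arc of generation $0$ is good. If $\alpha$ is bad, then the integrand in~\eqref{makarov}, with $t=1-2^{-k}$, is at least $c(\log N+\beta k)^4$ for $e^{i\theta}\in\alpha$. Hence, by~\eqref{carleson},
\[
\sum_{\alpha\text{ bad}}\sigma(S(\alpha))\le C\sum_{k\ge1}\frac{k^2}{(\log N+\beta k)^4}.
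\]
Fix $N$, depending only on $s$ and $\eps$, so that the right-hand side is at most $c_1/2$. Then the set $Y=\D\setminus\bigcup_{\alpha\text{ bad}}S(\alpha)$ satisfies $\sigma(Y)\ge c_1/2$.

Suppose that $\alpha$ has generation $k$ and $\xi\in Y\cap S(\alpha)$. All the arcs $\alpha'$ with $\xi\in S(\alpha')$ are good. Summing the diameters of $\phi(T(\alpha'))$ over those of generation at least $k$, we obtain
\begin{equation}\label{close}
|\phi(\xi)-\phi(\xi_\alpha)|\le C2^{-(1-\beta)k}.
\end{equation}
The case $k=0$ shows that $\phi(Y)\subset\overline B(0,\Lambda)$, for some $\Lambda=\Lambda(s,\eps)$.

{\it Step 4: mass distribution.}\quad Let $\sigma'$ be the image under $\phi$ of the restriction of $\sigma$ to $Y$. It is carried by $g^{-1}(K)\cap\overline B(0,\Lambda)$ and has mass at least $c_1/2$. So it remains to show that $\sigma'(B)\le Ct^s$ for every disc $B$ of diameter~$t$. For $t>1$ this follows from~\eqref{carleson}, so let $2^{-k-1}<t\le2^{-k}$, where $k\ge0$.

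Put $X=Y\cap\phi^{-1}(B)$. For $j\le k$, consider the arcs $\alpha$ of generation $j$ such that $S(\alpha)$ meets $X$. These arcs are good, so the disjoint sets $\phi(T(\alpha))$ each have area at least $c2^{-2(1+\beta)j}$. By~\eqref{close}, they all lie in a disc of radius $C2^{-(1-\beta)j}$. Hence there are at most $C2^{4\beta j}$ such arcs, and for each of them $\diam(X\cap T(\alpha))\le C2^{\beta j}t$. Using~\eqref{carleson} for generation $k$ and~\eqref{frostman} for the earlier generations, we obtain
\[
\sigma'(B)=\sigma(X)\le C2^{4\beta k}2^{-k}+C\sum_{j<k}2^{4\beta j}2^{-j}\bigl(2^{(1+\beta)j}t\bigr)^s\le Ct^s,
\]
since $1-4\beta\ge s$ and $4\beta-1+(1+\beta)s\le-\beta$.
\end{proof}

The constant $c_0$ deteriorates as $\eps\to0$, so Lemma~\ref{local} cannot be iterated. We get round this by applying it at many places on a very small scale. In the resulting estimate the lower bound is independent of $\eps$.

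\begin{lemma}\label{content}
Let $D$ be a direct tract that satisfies~\eqref{circles}, and let $\eps>0$, $L>1$ and $0<\eta\le1$. There exists $r_0$ such that, if $r\ge r_0$, $r_0\le\rho\le LM_D(r)$, and $K\subset\overline A(\rho,2\rho)$ is compact with $H^s(K)\ge\eps\rho^s$, then
\[
H^s\bigl(f_D^{-1}(K)\cap\overline A(r,(1+\eta)r)\bigr)\ge\frac{\eta}{150}\,r^s.
\]
\end{lemma}
\begin{proof}
Put $g(z)=f_D(rz)/(4\rho)$, $K'=K/(4\rho)$ and $E=g^{-1}(K')\cap\overline A(1,1+\eta)$. We must show that $H^s(E)\ge\eta/150$. Let $\tau,c_0,\Lambda$ be the constants of Lemma~\ref{local} for $\eps/4$, and fix $\theta>0$ such that
\begin{equation}\label{theta}
\Lambda\theta\le\eta/3\quad\text{and}\quad c_0\theta^{s-1}\ge4\Lambda.
\end{equation}
Let $P=[1+\eta/3,1+2\eta/3]$. If $r_0$ is large, then $g$ is $\tau$-analytic and, by~\eqref{circles} and~\eqref{ratio}, each circle $\Gamma(t)$, $t\in P$, contains both a zero of $g$ and a point where $|g|\ge1$. Let $Q$ be the compact set of those $t\in P$ for which there exists $z_t\in\Gamma(t)$ with
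\[
|g(z_t)|\le1/2\quad\text{and}\quad\delta_t=\dist(z_t,\{z:|g(z)|\ge1\})\le\theta.
\]

We claim that $Q$ has length at least $\eta/6$, if $r_0$ is large. Otherwise there is a sequence of such maps $g_k$, which are $\tau_k$-analytic with $\tau_k\to0$, for which the sets $P\setminus Q_k$ have length greater than $\eta/6$. Cover $\overline A(1,2)$ by finitely many closed discs of radius $\theta/4$. Passing to a subsequence, we find one of these discs, $B$ say, such that the sets
\[
Z_k=\{|z|:z\in B,\ g_k(z)=0\}\cap(P\setminus Q_k)
\]
have lengths bounded away from $0$. Take $t\in Z_k$, and let $\gamma_k$ be an arc of $\Gamma(t)$ that runs from a zero of $g_k$ in $B$ to the first point where $|g_k|=1/2$. Since $t\notin Q_k$, we have $|g_k|<1$ in the $\theta$-neighbourhood of $\gamma_k$.

We may assume that $\gamma_k$ converges to a continuum $\gamma$. The open $(3\theta/4)$-neighbourhood $\Omega$ of $\gamma$ is a domain that contains $B$. By Lemma~\ref{montel}, a subsequence of $(g_k)$ converges locally uniformly in $\Omega$ to an analytic function. This function has modulus $1/2$ at some point of $\gamma$, so it has only finitely many zeros in $B$. Hence the length of $Z_k$ tends to $0$ along the subsequence. This contradiction proves the claim.

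The intervals $I_t=(t-2\Lambda\delta_t,t+2\Lambda\delta_t)$, $t\in Q$, cover $Q$. By Vitali's covering lemma, there is a finite set $Q'\subset Q$ such that the $I_t$, $t\in Q'$, are disjoint and have total length at least $\eta/18$. Put $E_t=E\cap\overline B(z_t,\Lambda\delta_t)$. By Lemma~\ref{local} and~\eqref{theta},
\begin{equation}\label{piece}
H^s(E_t)\ge c_0\delta_t^s\ge4\Lambda\delta_t=|I_t|.
\end{equation}

Now let $E$ be covered by sets $Y_i$ of diameters $d_i$, where we may assume that each $d_i\le1$. We split $Q'$ into two parts. First consider those $t$ for which $E_t$ meets some $Y_i$ with $d_i\ge\Lambda\delta_t$. For a given $i$, the corresponding intervals $I_t$ all lie in one interval of length $7d_i$. So the intervals in the first part have total length at most $7\sum_id_i^s$. For any other $t$, each $Y_i$ that meets $E_t$ satisfies $\{|z|:z\in Y_i\}\subset I_t$, so no $Y_i$ meets two of these sets $E_t$. By~\eqref{piece}, the intervals in the second part have total length at most $\sum_id_i^s$. Hence $8\sum_id_i^s\ge\eta/18$, as required.
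\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
First we show that
\begin{equation}\label{Jcircle}
\Gamma(r)\cap J(f)\ne\emptyset,\quad\text{for all large }r.
\end{equation}
Since $f$ has a direct tract, any component of $F(f)$ that contains a sufficiently large circle about $0$ is a wandering domain; see~\cite[Section~5]{BRS}, as quoted in~\cite[Section~1]{RS}. On the other hand, for large $r$ the circle $\Gamma(r)$ meets $\partial D_0$, by~\eqref{circles}, so $f(\Gamma(r))$ contains a point of modulus less than $r$. It also contains one of modulus $M_{D_0}(r)>r$, so it meets $\Gamma(r)$. Thus a Fatou component containing $\Gamma(r)$ would be invariant. This proves~\eqref{Jcircle}.

For $m\ge1$, put $E_{n,m}=\overline A(a_n,(1+1/m)a_n)$. Call a compact set $K\subset E_{n,m}$ large if $H^s(K)\ge a_n^s/(150m)$. We apply Lemma~\ref{content} to each of the finitely many tracts, with $\eta=1/m$ and $\eps=1/(150(m+1))$. This gives $N_m$ such that, for $n\ge N_m$, the set $E_{n,m}\cap f_{D_n}^{-1}(K)$ is large in $E_{n,m}$ whenever $K$ is large in $E_{n+1,m}$ or in $E_{n+1,m+1}$. By~\eqref{Jcircle} and radial projection, we may also assume that $H^s(E_{n,m}\cap J(f))\ge(a_n/m)^s$, so this set is large.

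Take $(N_m)$ strictly increasing, with $N=N_1$ so large that $a_n\ge\max_kR_{D_k}$ for $n\ge N$. Put $E_n=E_{n,m}$ for $N_m\le n<N_{m+1}$. By Lemma~\ref{pull}, the set
\[
X=\{z\in J(f):f^{n-N}(z)\in E_n\cap D_n\text{ for }n\ge N\}
\]
is a decreasing intersection of compact sets, each of content at least $a_N^s/150$. Any open cover of $X$ covers one of these sets, so $H^s(X)>0$.

Applying Lemma~\ref{picard} $N$ times, we obtain a compact set $V\subset J(f)$ such that $f^N(V)=X$ and $f^n(V)\subset D_n$, for $n<N$. Since $f^N$ is analytic near $V$, the dimension of $V$ is at least $s$. Every $\zeta\in V$ satisfies $f^n(\zeta)\in D_n$, for $n\ge0$, and $|f^n(\zeta)|/a_n\to1$. As $s<1$ was arbitrary, the theorem follows.
\end{proof}

\section{Examples}
Our first example shows that the constant in Theorem~\ref{main2}(a) cannot be reduced. Here $M(r,h)$ denotes the maximum of $|h|$ on $\Gamma(r)$.

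\begin{example}\label{ex1}
For each $d>1$ there exist a {\tef} $f$, a direct tract $D$ with $d(D)=d$, and a sequence $(a_n)$ admissible for $D$, such that if $C<d^2$, then no point $\zeta$ satisfies $a_n\le|f^n(\zeta)|\le Ca_n$ for all large $n$.
\end{example}
\begin{proof}
Let $f_0(z)=\prod_{j\ge1}(1-z/d^j)$, let $w_0=1$, and let $d_k\in(1,d)$ increase to $d$. For $k\ge1$ we choose a non-zero polynomial multiple $f_k$ of $f_0$, a power $w_k$ of $d$, and $\eps_k\in(0,1)$. Writing $r_k=\sqrt{w_k}$, we require that $r_k>w_{k-1}$ and that $h=f_k$ satisfies
\begin{itemize}
\item[(1)] $|h-w_k|>\eps_k$ on $\overline B(0,kr_k)$;
\item[(2)] $M(r_k,h)>w_k$;
\item[(3)] $|h|>w_k^2$ on $X_k=\overline A(w_k/d_k,d_kw_k)\setminus B(w_k,\eps_k)$.
\end{itemize}

Given $f_{k-1}$, consider
\[
g_w=w\bigl(1-\exp(-f_{k-1}/w)\bigr),\quad\text{for }w>0.
\]
This function omits $w$, the quotient $g_w/f_0$ is entire, and $g_w\to f_{k-1}$ locally uniformly as $w\to\infty$. Since $f_{k-1}$ is transcendental, the Borel--Carath\'eodory inequality shows that, for large $w$, we have $\operatorname{Re}f_{k-1}<-2w$ at some point of $\Gamma(\sqrt w)$. Then $M(\sqrt w,g_w)>w$. So if $w_k$ is a large power of $d$, then $w_k/d>2kr_k$, and $g_{w_k}$ satisfies~(1) and~(2) for some $\eps_k$. Put
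\[
f_k(z)=\left(P(z)+\Bigl(\frac z{2kr_k}\Bigr)^N\right)f_0(z),
\]
where $P$ is a Taylor polynomial of $g_{w_k}/f_0$ of high degree, and $N$ is then chosen large. The function $f_k$ is close to $g_{w_k}$ on $\overline B(0,kr_k)$, so it satisfies~(1) and~(2). It also satisfies~(3), because $f_0\ne0$ and $|z|>2kr_k$ on $X_k$.

In this construction, $f_k-f_{k-1}$ can be made as small as we like on any disc given in advance. Since (1)--(3) are strict inequalities on compact sets, we can arrange that $f_k$ converges to an entire function $f$ that satisfies them for all~$k$. This function vanishes at each $d^j$, so it is transcendental.

Any component of $\{z:|f(z)|>1\}$ is unbounded and so, by~(3), contains $X_k$ for large $k$. Thus there is only one component, $D$ say. It contains the annuli $A(w_k+1,d_kw_k)$ for large $k$, and none of the points $d^j$, so $d(D)=d$.

Choose an increasing sequence $(a_n)$ and indices $n_k$ such that
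\[
a_{n_k}=r_k,\quad a_{n_k+1}=w_k/d_k,\quad\text{and}\quad a_{n+1}\le2a_n\ \text{ for }n\notin\{n_1,n_2,\ldots\}.
\]
This sequence is admissible, by~(2). Suppose that $a_n\le|f^n(\zeta)|\le Ca_n$ for all large $n$, where $C<d^2$. For large $k$ we have $C\le\min\{k,d_k^2\}$, so $f^{n_k+1}(\zeta)\in X_k$, by~(1). Then~(3) gives $|f^{n_k+2}(\zeta)|>w_k^2>Ca_{n_k+2}$ for large $k$, a contradiction.
\end{proof}

Our second example shows that~\eqref{circles} cannot be replaced by $d(D)=1$ in Theorem~\ref{main3}. The function was studied for other purposes in~\cite[Example~6]{RS}.

\begin{example}\label{ex2}
Let
\[
f(z)=\tfrac12\bigl(\cos z^{1/4}+\cosh z^{1/4}\bigr).
\]
Then $d(D)=1$ for every direct tract $D$, but $\{\zeta:|f^n(\zeta)|/n\to1\}$ has Hausdorff dimension $0$.
\end{example}
\begin{proof}
Write $z=-4t^4$, where $|\arg t|\le\pi/4$. Then $f(z)=\cos t\cosh t$. So $f$ vanishes at the points $z_k=-4t_k^4$, where $t_k=(k+\frac12)\pi$. Since $z_{k+1}/z_k\to1$, we have $d(D)=1$.

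Suppose that $z$ is large and $|f(z)|\le2|z|$. Since $|\cosh t|\ge\sinh(|t|/\sqrt2)$, the distance from $t$ to some $t_k$ is $O(|t|^4e^{-|t|/\sqrt2})$. Hence $z\in B_k=\overline B(z_k,e^{-k}/2)$. Also, $f'(z)/f'(z_k)\to1$ uniformly on $B_k$ as $k\to\infty$, and $|f'(z_k)|=\cosh t_k/(16t_k^3)$. So, for large $k$,
\[
|f(z)-f(z')|\ge e^k|z-z'|,\quad\text{for }z,z'\in B_k.
\]
Therefore, if $k_0,\ldots,k_n$ are all large, then the set of points $z$ with $f^j(z)\in B_{k_j}$, for $0\le j\le n$, has diameter at most $e^{-(k_0+\cdots+k_n)}$.

Given $s>0$, take $k^*$ so large that this estimate applies to indices at least $k^*$, and $\sum_{k\ge k^*}e^{-sk}<1$. Then the points whose orbits lie in $\bigcup_{k\ge k^*}B_k$ form a set of dimension at most $s$. If $|f^n(\zeta)|/n\to1$, then some iterate of $f$ maps $\zeta$ into this set. Preimages under non-constant entire functions do not increase dimension, so the result follows.
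\end{proof}

\end{document}
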